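# The egalitarian price of connectivity for arbitrary graphs and any number of agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Bei, Lam, Lu and Suksompong introduced the egalitarian price of connectivity $\mathrm{PoC}(G,n)$. It is the worst-case loss of egalitarian welfare when the vertices of a graph $G$ must be divided among $n$ agents in connected bundles. Let $\delta$ be the largest number of components left by deleting $n-1$ vertices of $G$. We prove that, for every connected graph and every $n\ge2$,
$$\delta\le \mathrm{PoC}(G,n)\le \max\{\delta,3\}+2(n-2).$$
This was known only for $n=2$, and an additive gap of $n-1$ is unavoidable. The price equals $\delta$ for every tree, which was known only for $n\le3$ and for paths and stars. It also equals $\delta$ for every $(n-1)$-connected graph with $\delta\ge 2n-1$. For $n$-connected graphs we prove the sharp bound $n$.

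## 1. Introduction

Let $G=(V,E)$ be a connected graph with $m$ vertices, and let $2\le n\le m$. Each agent $i\in[n]$ has a nonnegative additive utility $u_i$ on $V$ with $u_i(V)=1$. An *allocation* is a partition $(M_1,\dots,M_n)$ of $V$, and its *egalitarian welfare* is $\min_i u_i(M_i)$. A vertex set is *connected* if it is empty or induces a connected subgraph. An allocation is connected if all its parts are. Define
$$
\mathrm{PoC}(G,n)=\sup_{u_1,\dots,u_n}\ 
\frac{\max_{M}\min_i u_i(M_i)}{\max_{M\text{ connected}}\min_i u_i(M_i)},
$$
where $0/0=1$.

Write $c(H)$ for the number of components of a graph $H$, and put
$$\delta_s=\delta_s(G)=\max_{|S|=s}c(G-S),\qquad \delta=\delta_{n-1}.$$
A graph is *$r$-connected* if it has more than $r$ vertices and stays connected after deleting any fewer than $r$ vertices.

### Previous results

Bei, Lam, Lu and Suksompong [1] proved the following.

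* **All graphs.** $\mathrm{PoC}(G,n)\le m-n+1$ (Proposition 3.1).
* **Two agents.** If $G$ is 2-connected, the price is at most 2, with equality when the connectivity is exactly 2 (Lemma 3.5 and Theorem 3.7). If $G$ has a cut vertex, the price is $\max\{\delta_1,3\}$, except that it is 2 when the block decomposition is a path (Theorem 3.8). They also give exact values for complete bipartite graphs and for complete graphs minus a matching.
* **Three agents.** If $G$ is a tree, the price is $\delta_2$ (Theorem 3.9).
* **Any number of agents.** They give exact values for stars, paths and cycles (Theorems 3.12–3.14).

They ask for an extension of the three-agent theorem to all graphs of connectivity 1.

I know of no later improvement of these bounds. Recent work on connected division concerns the complexity of welfare maximization [2], envy-freeness [3], and ordinal maximin shares [4]. The case of identical utilities was studied earlier in [5], and all upper bounds below apply to it too.

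### New results

**Theorem 1.** Let $G$ be a connected graph with $m\ge n\ge2$ vertices.

1. We have
$$\delta\le \mathrm{PoC}(G,n)\le\max\{\delta,3\}+2(n-2).$$
2. If $G$ is a tree, then
$$\mathrm{PoC}(G,n)=\delta=1+\max_{|S|=n-1}\Big(\sum_{v\in S}(\deg v-1)-|E(G[S])|\Big).$$
3. If $G$ is $(n-1)$-connected, then $\mathrm{PoC}(G,n)\le\max\{\delta,2n-1\}$. Hence the price is exactly $\delta$ when $\delta\ge2n-1$.
4. If $G$ is $n$-connected, then $\mathrm{PoC}(G,n)\le n$.
5. For every $G$,
$$\mathrm{PoC}(G,n)\le\max\Big(\{\delta,\ 2n-1\}\cup\{\delta_s+3(n-s)-4:\ 1\le s\le n-2\}\Big).$$

Part 1 determines the price of every graph up to an additive term that depends only on $n$. Part 2 contains all the egalitarian results of [1] on trees, stars and paths. Parts 3 and 4 extend the two-agent bounds $\max\{\delta_1,3\}$ and $2$ to every $n$. For three agents, parts 1 and 5 give
$$\delta_2\le \mathrm{PoC}(G,3)\le\max\{\delta_2,\ \delta_1+2,\ 5\}\tag{1}$$
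for every connected graph.

Section 6 shows that part 4 is sharp for every $n$, that $\mathrm{PoC}(G,n)-\delta$ can equal $n-1$, and that no term in the maximum in (1) can be lowered. It also shows that an exact formula for three agents and connectivity 1 would have to determine the two-agent price of every 2-connected graph.

### Method and credit

The general bounds do not follow by applying part 2 to a spanning tree. For example, $K_{n,N}$ with $N\ge n$ has $\delta=1$, but each of its spanning trees has a vertex of degree at least $N/n$.

Instead, we consider all ways of satisfying as many agents as possible. We restrict this family step by step until certain vertices are unavoidable. An unsatisfied agent must then have little value for any set that would let her bypass an unavoidable vertex.

The reduction to disjoint supports and the lower-bound construction come from [1]. The tree argument refines the bottom-up cutting used in [1, 6]. The count in Section 4 is modelled on the Tutte–Berge formula; a related decomposition for a single weight function appears in [7]. The constant $2n-1$ also occurs in graphical cake cutting [8], where vertices may be shared.

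Part 4 is an analogue, for agents with different weights, of the Győri–Lovász theorem [9, 10], and its proof is in the spirit of Győri's. See [11, 12] for weighted and algorithmic versions of that theorem. The proof of Theorem 1 below is self-contained.

## 2. Preliminaries

We repeatedly use the following fact. One or more disjoint nonempty connected sets in a connected graph can be extended to a partition into connected sets, by adding one adjacent vertex at a time.

A *weight system* consists of functions $w_1,\dots,w_n:V\to\mathbb R_{\ge0}$ with **pairwise disjoint supports**, extended additively to sets. It is *feasible* if there are disjoint connected sets $B_1,\dots,B_n$ with $w_i(B_i)\ge1$ for all $i$.

**Lemma 2** (cf. [1, Lemma 3.2]). For $\gamma>0$, we have $\mathrm{PoC}(G,n)\le\gamma$ if and only if every weight system with $\min_i w_i(V)\ge\gamma$ is feasible.

*Proof.* Suppose every such system is feasible. Given utilities, let $M$ be an optimal allocation, with welfare $\mu$. We may assume $\mu>0$. Put $w_i(v)=\gamma u_i(v)/\mu$ for $v\in M_i$, and $w_i(v)=0$ otherwise. All totals are at least $\gamma$, so this system is feasible. Extending the resulting sets gives a connected allocation of welfare at least $\mu/\gamma$.

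Conversely, suppose $\mathrm{PoC}(G,n)\le\gamma$, and take a system with all totals at least $\gamma$. The utilities $u_i=w_i/w_i(V)$ have optimal welfare 1. Some connected allocation therefore has $u_i(M_i)\ge1/\gamma$, and hence $w_i(M_i)\ge1$, for all $i$. ∎

Thus, to prove an upper bound $\gamma$, it suffices to show that every infeasible system with positive totals has an agent $j$ with $w_j(V)<\gamma$.

**Lemma 3.** We have $\delta\le\mathrm{PoC}(G,n)\le m-n+1$. If $\delta<m-n+1$, then
$$c(G-R)\le\delta\quad\text{whenever }|R|\le n-1.\tag{2}$$

*Proof.* Choose $S$ with $|S|=n-1$ and $c(G-S)=\delta$. Let each of the first $n-1$ agents value only her own vertex of $S$. Let agent $n$ value one vertex in each component of $G-S$ at $1/\delta$. The optimal welfare is 1. In a connected allocation of positive welfare, agent $n$ is confined to one component of $G-S$. This proves the lower bound.

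If all totals of a weight system are at least $m-n+1$, then every support is nonempty. Each support therefore has at most $m-n+1$ vertices, and so contains a vertex of weight at least 1. The system is feasible, which proves the upper bound.

For (2), start from $G-R$ and delete further vertices until $n-1$ have been deleted in total. No graph along the way is edgeless, since that would give $\delta=m-n+1$. So we can always delete a non-isolated vertex, which does not decrease the number of components. ∎

If $\delta=m-n+1$, then the price equals $\delta$ and all the bounds in Theorem 1 hold. In proving Theorem 1 we may therefore assume (2).

## 3. Trees

*Proof of Theorem 1(2).* Take an infeasible system with positive totals, and root the tree. At any stage, let $T_v$ consist of $v$ and its descendants that have not yet been removed. Repeat the following step while possible.

> Choose a deepest remaining vertex $v$ such that $w_i(T_v)\ge1$ for some unserved agent $i$. Give $T_v$ to such an agent, choosing one with $w_i(v)>0$ if possible. Remove $T_v$.

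Some agent $j$ is never served, so the set $S$ of chosen vertices has size at most $n-1$. For $v\in S$, let $T_v$ now denote the piece removed when $v$ was chosen.

Any edge between two pieces, or between a piece and the final remainder, joins a vertex of $S$ to its parent. Hence the components of $G-S$ are the components of the graphs $T_v-v$, together with the final remainder if it is nonempty. Each has $w_j$-weight less than 1, by the choice of a deepest vertex or by the stopping condition.

Suppose $v\in S$ and $w_j(v)>0$. Then $j$ is the only agent with positive weight on $v$, so the tie-breaking rule gives $w_j(T_v)<1$. Also $T_v\ne\{v\}$, since its recipient has weight zero on $v$. We can therefore group $v$ with one component of $T_v-v$, and the group still has $w_j$-weight less than 1.

It follows that $w_j(V)<c(G-S)\le\delta$. Lemmas 2 and 3 give $\mathrm{PoC}(G,n)=\delta$.

Finally, for any $S$, the forest $G-S$ has $m-|S|$ vertices and $m-1-\sum_{v\in S}\deg v+|E(G[S])|$ edges. Subtracting gives the stated formula for $\delta$. ∎

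## 4. Arbitrary graphs

Parts 1, 3 and 5 follow from one structural statement.

**Theorem 4.** Consider an infeasible weight system with positive totals on a connected graph $G$. There are sets $S\subseteq R\subseteq V$ with $|R|\le n-1$, an integer $f\ge0$, and an agent $j$ such that, with $t=|R\setminus S|$,
$$w_j(V)<f+2t,\tag{3}$$
and the following hold.

* (i) $f\le c(G-R)$.
* (ii) If $S=\emptyset$, then $f\le1$.
* (iii) If $G$ is $(n-1)$-connected and $t\ge1$, then $f\le1$.
* (iv) If $t\ge1$, then $f\le c(G-S)+t-1$.

*Proof of Theorem 1(1), (3) and (5) from Theorem 4.* By Lemmas 2 and 3, it suffices to bound $f+2t$. By (i) and (2), $f\le\delta$. Also $|S|+t\le n-1$.

If $S=\emptyset$, then (ii) gives $f+2t\le2n-1=3+2(n-2)$. If $t=0$, then $f+2t\le\delta$. In both cases all three bounds hold.

Otherwise $s=|S|$ satisfies $1\le s\le n-2$, and $1\le t\le n-1-s$.

* For part 1, $f+2t\le\delta+2(n-2)$.
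* For part 3, (iii) gives $f+2t\le2n-1$.
* For part 5, (iv) gives $f+2t\le\delta_s+3t-1\le\delta_s+3(n-s)-4$. ∎

The rest of this section proves Theorem 4.

### 4.1 Packings and states

Let $k$ be the largest number of agents who can simultaneously receive disjoint connected sets, each of weight at least 1 to its recipient. Then $k\le n-1$.

A *packing* is a sequence
$$\mathcal B=((B_1,a_1),\dots,(B_k,a_k)),$$
where the $B_i$ are disjoint connected sets, the $a_i$ are distinct agents, and $w_{a_i}(B_i)\ge1$. The index $i$ is only a position in the sequence: different packings may have different agents in that position. A packing *avoids* a set $Z$ if no $B_i$ meets $Z$.

A *state* is a partition of $V$ into:

* a possibly empty set $U$ of *unprocessed* vertices;
* nonempty connected sets $P_i$, called *regions*, indexed by a set $A\subseteq[k]$;
* nonempty connected sets called *cells*, where each cell $X$ carries a *list* $L(X)\subseteq A$.

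A packing is *admissible* for the state if it satisfies two conditions.

* **(A1)** No region $P_i$ meets a set $B_h$ with $h\ne i$.
* **(A2)** Each cell $X$ meets at most one of the sets $B_h$. If it meets $B_h$, then $h\in L(X)$.

Each region $P_i$ has a fixed vertex $r_i\in P_i$, its *anchor*. The region is *small* if $P_i=\{r_i\}$, and *large* otherwise. We maintain three invariants.

* **(I1)** An admissible packing exists.
* **(I2)** For each $i\in A$, every admissible packing has $r_i\in B_i$.
* **(I3)** For each large region $P_i$, there is a connected set $Y_i\subseteq P_i\setminus\{r_i\}$ that meets $B_i$ in every admissible packing.

Initially $U=V$ and there are no regions or cells, so the invariants hold.

### 4.2 The process

Two disjoint sets are *adjacent* if an edge joins them. In each step, select a set $Z$ by the first applicable rule.

* **(S1)** Choose a cell $Z$ adjacent to a large region $P_i$ with $i\in L(Z)$. Call $P_i$ its *host*.
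* **(S2)** Choose $Z=\{u\}$, where $u\in U$ is adjacent to a large region or to a cell. Call that region or cell its *host*.
* **(S3)** Choose $Z=\{u\}$ with $u\in U$. If $U\ne V$, choose $u$ to have a neighbour outside $U$.

Stop when no rule applies. Since $G$ is connected, $U$ is then empty.

After selecting $Z$, update the state as follows.

**Case 1: some admissible packing avoids $Z$.** Under (S1) or (S2), merge $Z$ into its host. A host cell keeps its list. Under (S3), make $Z$ a new cell whose list is the current set $A$. We say that this cell is *born* at this step. Its list never changes.

**Case 2: no admissible packing avoids $Z$.** Fix an admissible packing $\mathcal B$. Since $Z$ is a single vertex or a cell, it meets exactly one set $B_h$.

* **(a)** Suppose $h\notin A$. By (A2), $Z$ is not a cell, so $Z=\{u\}$ with $u\in U$. Add $h$ to $A$, and put $P_h=\{u\}$ and $r_h=u$.
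* **(b)** Suppose $h\in A$. Merge into $P_h$ all vertices of $B_h\cap U$ and all cells that meet $B_h$. Put $Y_h=Z$.

Vertices placed in a region or cell are removed from $U$.

**Lemma 5.** Each step produces a state satisfying (I1)–(I3), and the process terminates.

*Proof.* Connectivity needs checking only in Case 2(b). There $B_h$ meets no region other than $P_h$. So the new region is the union of $B_h$, the old $P_h$, and the cells meeting $B_h$. All these sets are connected and meet $B_h$; for the old $P_h$ this follows from (I2). Their union is connected.

Each update only creates, enlarges or merges regions and cells. Lists do not change, and a cell is merged into $P_i$ only if its list contains $i$. Therefore **every packing admissible after the step was admissible before it**. In particular, the existing instances of (I2) and (I3) remain true.

In Case 1, an admissible packing that avoids $Z$ remains admissible. No region is created and no small region grows. Thus all three invariants hold.

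In Case 2, $\mathcal B$ remains admissible, because nothing added to $P_h$ meets any $B_i$ with $i\ne h$. This gives (I1). Every packing admissible after the step meets $Z$, since it was admissible before. Now $Z\subseteq P_h$, so by (A1) it is the $h$-th set of that packing that meets $Z$. In Case 2(a), this proves (I2) for the new region. In Case 2(b), it proves (I3), because $Z$ is connected and does not contain $r_h$.

Finally, $2|U|+(\text{number of cells})$ decreases at every step. ∎

In the final state, let $R$ be the set of all anchors, let $S$ be the set of anchors of small regions, and let $f$ be the number of cells. Then $|R|\le k\le n-1$, and $t=|R\setminus S|$ is the number of large regions. The set $S$, the $f$ cells and the $t$ large regions partition $V$.

### 4.3 Proof of (3)

Among the packings admissible for the final state, choose $\mathcal B$ to maximize
$$\Phi(\mathcal B)=|\{i\in A:\ w_{a_i}(r_i)>0\}|.$$
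Let $j$ be an agent not among $a_1,\dots,a_k$. Conditions (A1) and (A2) give the following.

> **Replacement rule.** Let $i\in A$. Let $Q$ be a connected subset of the union of $P_i$ and the cells that meet $B_i$. If $w_j(Q)\ge1$, then replacing $(B_i,a_i)$ by $(Q,j)$ gives an admissible packing.

We bound the $w_j$-weight of each part of the final partition.

**Cells.** Suppose a cell $X$ has $w_j(X)\ge1$. If $\mathcal B$ avoids $X$, we can also serve $j$, contradicting the maximality of $k$. Otherwise $X$ meets some $B_i$ with $i\in L(X)\subseteq A$. Replacing $(B_i,a_i)$ by $(X,j)$ contradicts (I2), since $r_i\notin X$. Hence $w_j(X)<1$ for every cell.

**Large regions.** Partition a large region $P_i$ into connected sets $Q\ni r_i$ and $Q'\supseteq Y_i$. If $w_j(Q)\ge1$, the replacement rule contradicts (I3). If $w_j(Q')\ge1$, it contradicts (I2). Hence both sets have $w_j$-weight less than 1.

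**Small regions.** Let $r_i\in S$ have $w_j(r_i)>0$. The supports are disjoint, so $w_{a_i}(r_i)=0$ and $B_i\ne\{r_i\}$. Thus the connected set $B_i$ contains a neighbour of $r_i$. By (A1), and because $P_i$ is small, this neighbour lies in a cell $X_i$.

If $w_j(X_i\cup\{r_i\})\ge1$, replacing $(B_i,a_i)$ by $(X_i\cup\{r_i\},j)$ increases $\Phi$. Therefore
$$w_j(X_i\cup\{r_i\})<1.$$
By (A2), the cells $X_i$ obtained for different $i$ are distinct.

Group each such anchor $r_i$ with its cell $X_i$. The other vertices of $S$ have $w_j$-weight zero. This expresses $w_j(V)$ as a sum of $f+2t$ terms, each less than 1. The sum is nonempty because $w_j(V)>0$, so (3) follows.

### 4.4 Proof of (i)–(iv)

All four statements are immediate if $f\le1$, so assume $f\ge2$. Since (S1) does not apply in the final state,
$$\text{if a final cell }X\text{ is adjacent to a large region }P_i,\text{ then }i\notin L(X).\tag{4}$$

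Take any two final cells $X$ and $X'$, with $X$ born first. Let $U'$, $A'$ and $R'$ be the unprocessed set, the index set and the anchor set just before $X'$ was born. Then $L(X')=A'$. A cell grows only by acquiring unprocessed vertices, so $X'\subseteq U'$.

Rule (S2) did not apply at that moment. Hence
$$\text{every vertex outside }U'\text{ with a neighbour in }U'\text{ belongs to }R'.\tag{5}$$
In particular, $X$ had no unprocessed neighbour, and so it never grew again. The final cell $X$ is therefore disjoint from $U'$ and not adjacent to it.

**(i)** Cells contain no anchors, and by (5) every path from $X'$ to $X$ meets $R'\subseteq R$. Thus distinct final cells lie in distinct components of $G-R$. In particular, no two final cells are adjacent.

**(ii)** Since $U'\ne V$, the cell $X'$ was born at a vertex with a neighbour outside $U'$. By (5), this neighbour is an anchor $r_i$ with $i\in A'=L(X')$. By (4), the final region $P_i$ is small. Hence $S\ne\emptyset$.

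**(iii)** Suppose $G$ is $(n-1)$-connected. Since $R'$ separates $X$ from $X'$, we have $|R'|\ge n-1$. Thus $k=n-1$ and $L(X')=[k]$. By (4), $X'$ is adjacent to no large region. It is also adjacent to no other cell, so $S$ separates $X'$ from $X$. Hence $|S|\ge n-1$, which forces $t=0$.

**(iv)** Suppose a final large region $P_i$ is adjacent to $X'$. By (4), $i\notin A'$, so $P_i$ was created after $X'$ was born. Everything placed in $P_i$ was either an unprocessed vertex or a cell with $i$ in its list. Any such cell was also born after $X'$. Therefore $P_i\subseteq U'$, and $P_i$ is not adjacent to $X$.

The pair $X,X'$ was arbitrary, so each large region is adjacent to at most one final cell. At least $f-t$ final cells are therefore adjacent to no large region, and these cells are components of $G-S$. If $t\ge1$, a further component of $G-S$ contains a large region. Thus $c(G-S)\ge f-t+1$.

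This completes the proof of Theorem 4. ∎

## 5. Graphs that are $n$-connected

Here we let the anchors move, so that deleting an anchor never disconnects its region. Each region then has weight less than 1 for an unserved agent.

*Proof of Theorem 1(4).* Take an infeasible system, and define $k\le n-1$ and packings as in Section 4.1.

We maintain a partition of $V$ into $U$, a set $P_0$, and sets $P_i$ for $i\in A\subseteq[k]$. Each $P_i$ with $i\in A$ has a distinguished vertex $r_i$. Put $Q_0=P_0$ and $Q_i=P_i\setminus\{r_i\}$ for $i\in A$.

In this proof, a packing is *admissible* if $B_h\cap P_i=\emptyset$ whenever $i\in A\cup\{0\}$ and $h\ne i$. The invariants are:

* an admissible packing exists;
* every admissible packing has $r_i\in B_i$ for all $i\in A$;
* all the sets $P_i$ and $Q_i$ are connected, where empty sets are allowed.

Start with $U=V$ and $P_0=A=\emptyset$.

Suppose $U\ne\emptyset$. Deleting the at most $n-1$ vertices $r_i$ leaves a connected graph with vertex set $U\cup\bigcup_i Q_i$. So, unless all the $Q_i$ are empty, we can choose $u\in U$ and $i\in A\cup\{0\}$ such that $u$ is adjacent to $Q_i$. If all the $Q_i$ are empty, choose any $u\in U$ and put $i=0$.

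If some admissible packing avoids $u$, move $u$ into $P_i$. That packing remains admissible, and no new packing becomes admissible. The invariants are preserved.

Otherwise, fix an admissible packing $\mathcal B$ and let $h$ satisfy $u\in B_h$.

* If $h\notin A$, add $h$ to $A$ and put $P_h=\{u\}$ and $r_h=u$.
* If $h\in A$, take a shortest path in $G[B_h]$ from $P_h\cap B_h$ to $u$. It exists because $r_h\in B_h$. All its vertices except the first lie in $U$. Move them into $P_h$ and redefine $r_h=u$. The new $P_h$ is connected. So is the new $Q_h$, which is the old $P_h$ together with the interior of the path.

In both cases $\mathcal B$ remains admissible. Every packing admissible after the step was admissible before, so it covers $u$. Since now $u\in P_h$, it covers $u$ with its $h$-th set. The invariants are again preserved.

Each step shrinks $U$, so eventually $U=\emptyset$. Choose an admissible packing maximizing $\Phi=|\{i\in A:w_{a_i}(r_i)>0\}|$, and let $j$ be an unserved agent. The packing avoids $P_0$, so $w_j(P_0)<1$ by the maximality of $k$.

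Suppose $w_j(P_i)\ge1$ for some $i\in A$. If $w_j(r_i)=0$, replacing $(B_i,a_i)$ by $(Q_i,j)$ gives an admissible packing that avoids $r_i$. If $w_j(r_i)>0$, then $w_{a_i}(r_i)=0$, and replacing $(B_i,a_i)$ by $(P_i,j)$ gives an admissible packing with larger $\Phi$. Both are impossible.

Hence $w_j(V)<|A|+1\le n$, and Lemma 2 applies. ∎

## 6. Sharpness

**Proposition 6.** For every $n\ge2$, each of the following graphs satisfies $\mathrm{PoC}(G,n)=\delta+n-1$.

* (a) The $n$-connected graph $K_{n,n(n-1)}$. Here $\delta=1$ and the price is $n$.
* (b) The graph obtained from $K_{2n-1}$ by attaching a pendant path with $n$ new vertices to each vertex. Here $\delta=n$ and the price is $2n-1$.

*Proof.* (a) Let agent 1 value each vertex of the side of size $n$ at $1/n$. Let each other agent value her own $n$ vertices of the other side at $1/n$ each. The optimal welfare is 1.

For a connected allocation to have welfare above $1/n$, agent 1 needs two vertices of the first side, and every other agent needs at least one. This is impossible. Theorem 1(4) gives the matching upper bound.

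(b) Every neighbourhood is a union of at most two cliques. Thus each successive vertex deletion increases the number of components by at most one, and $\delta\le n$. Deleting $n-1$ clique vertices gives equality.

Let agent $i$ value the $i$-th vertex of every pendant path at $1/(2n-1)$. The optimal welfare is 1. A connected bundle worth more than $1/(2n-1)$ contains at least two clique vertices, so not all $n$ agents can have one. The price is therefore at least $2n-1$.

The graph has a spanning tree of maximum degree at most 3. Theorem 1(2), applied to this tree, gives the upper bound $1+2(n-1)$. ∎

Thus part 4 is sharp, and the additive term in part 1 has the correct order. For $n=3$, example (b) attains the upper bound in part 1. It has $\delta_1=2$, $\delta_2=3$ and price 5, so the constant 5 in (1) cannot be lowered. The next example shows the same for the term $\delta_1+2$.

**Proposition 7.** For every $d\ge4$, there is a graph with $\delta_1=d$, $\delta_2=d+1$ and $\mathrm{PoC}(G,3)=d+2$.

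*Proof.* Start with a clique on $z,x_1,x_2,x_3$. Attach one pendant path to each $x_i$, and $d-1$ pendant paths to $z$. Each path has two new vertices. Then $\delta_1=d$, attained by $\{z\}$, and $\delta_2=d+1$, attained by $\{z,x_1\}$. The upper bound follows from (1).

Let agent 1 value only $z$. Let agents 2 and 3 each value their own vertex on each of the $d+2$ pendant paths at $1/(d+2)$. The optimal welfare is 1. A connected allocation of welfare above $1/(d+2)$ must give $z$ to agent 1. It must then give two of $x_1,x_2,x_3$ to each of the other two agents, which is impossible. ∎

Finally, the exact three-agent problem for connectivity 1 contains the two-agent problem for all 2-connected graphs, which is also left open in [1].

**Proposition 8.** Let $H$ be 2-connected and let $p\ge3$. Form $G$ by adding a vertex $z$ adjacent to all of $H$, and attaching $p$ pendant paths to $z$, each with two new vertices. Then
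$$\mathrm{PoC}(G,3)=p+\mathrm{PoC}(H,2).$$

*Proof.* Put $\rho=\mathrm{PoC}(H,2)\ge1$. We use Lemma 2 throughout.

*Lower bound.* Let $0<\theta<1$. Take an infeasible system $(w_1,w_2)$ on $H$ with both totals at least $\theta\rho$. On each pendant path, give one vertex $w_1$-weight $\theta$ and the other $w_2$-weight $\theta$. Let $w_3$ be supported on $z$, with $w_3(z)=p+\rho$.

To serve all three agents, we must give $z$ to agent 3 and serve the other two inside $H$. So the system is infeasible. Its totals are at least $\theta(p+\rho)$. Letting $\theta\to1$ proves the lower bound.

*Upper bound.* Take a system with all totals at least $p+\rho$. The tree $T=G-V(H)$ has $\delta_1(T)=\delta_2(T)=p$. Call agent $i$ *rich* if $w_i(V(H))\ge\rho$. An agent who is not rich has weight greater than $p$ on $T$.

* If at most one agent is rich, give $V(H)$ to that agent, if there is one. Serve the others in $T$ by Theorem 1(2).
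* If some agent has weight at least 1 on $T$ and the other two are rich, give her $V(T)$. Serve the other two in $H$.
* Otherwise all three agents are rich and have weight less than 1 on $T$. Each then has weight greater than $p+\rho-1\ge3$ on $H$. The graph $G[V(H)\cup\{z\}]$ is 3-connected, so Theorem 1(4) serves all three. ∎

For fixed $p$, all these graphs have $\delta_1=\delta_2=p+1$ and isomorphic block trees. By [1, Theorem 3.3], the graph $K_h$ minus one edge has two-agent price $(h-2)/(h-3)$ for $h\ge5$. Taking it as $H$ gives
$$\mathrm{PoC}(G,3)=p+1+\frac1{h-3}.$$
So, unlike the two-agent price, the three-agent price of a graph of connectivity 1 need not be an integer. It is also not determined by $\delta_1$, $\delta_2$ and the block tree.

## 7. What remains open

Parts 1 and 4 of Theorem 1, Lemma 3 and Proposition 6 give
$$n-1\le\sup_G\big(\mathrm{PoC}(G,n)-\delta_{n-1}(G)\big)\le2n-3.$$
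For the upper bound, use part 1 when $\delta\ge2$. When $\delta=1$, either $m=n$ and the price is 1, or $G$ is $n$-connected.

I do not know whether the supremum equals $n-1$ for every $n$. The arguments of Sections 4 and 5 are existential, and I also do not know whether the allocations they guarantee can be found in polynomial time.

## References

1. X. Bei, A. Lam, X. Lu, W. Suksompong. Welfare loss in connected resource allocation. *IJCAI 2024*, 2660–2668. Numbering refers to the extended version, arXiv:2405.03467.
2. S. Bandopadhyay, A. Datta, P. Dey, A. Hota, A. Sahu. Fair, efficient and connected allocations on graphs. arXiv:2608.18703.
3. N. Bousquet, F. Connor, A. Totschnig, S. Zeitoun. Fair division of graphs: beyond traceability. arXiv:2608.29902.
4. X. Bei, H. Hummel, W. Suksompong. Ordinal maximin guarantees in graphical cake cutting. arXiv:2612.14111.
5. X. Bei, A. Igarashi, X. Lu, W. Suksompong. The price of connectivity in fair division. *SIAM J. Discrete Math.* 36 (2022). arXiv:1908.05433.
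6. S. Bouveret, K. Cechlárová, E. Elkind, A. Igarashi, D. Peters. Fair division of a graph. *IJCAI 2017*.
7. K. Casel, T. Friedrich, D. Issac, A. Niklanovits, Z. Zeif. Balanced crown decomposition for connectivity constraints. arXiv:2011.04528.
8. X. Bei, W. Suksompong. Dividing a graphical cake. *AAAI 2021*. arXiv:1910.14129.
9. E. Győri. On division of graphs to connected subgraphs. In *Combinatorics (Keszthely, 1976)*, North-Holland, 1978.
10. L. Lovász. A homology theory for spanning trees of a graph. *Acta Math. Acad. Sci. Hungar.* 30 (1977).
11. J. Chen, R. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram, A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *J. ACM* 54 (2007).
12. M. T. Hajiaghayi, M. JafariRaviz, A. Kaviani, S. Mohammadkhani. Breaking the exponential barrier: the first polynomial-time algorithm for the Győri–Lovász theorem. arXiv:2608.30945.
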